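# Weakly coercive systems in the uniform norm: a sharp de Leeuw–Mirkil theorem and the parity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find an algebraic obstruction to estimating all derivatives of order less than $l$, in the uniform norm, by a system of $N$ operators of order $l$ in $n$ variables. It yields a sharp de Leeuw–Mirkil theorem for systems, a classification of weakly coercive pairs, and a local theorem for variable coefficients. We also prove, in the uniform norm, the conjecture of Limanskii and Malamud that $l$ must be even when $n\ge 2N+1$.

## 1. Known and new results

On a nonempty open set $\Omega\subset\mathbb R^n$ consider a system $P=(P_1,\dots,P_N)$ of order $l\ge2$,
$$P=A(D)+\sum_{|\alpha|<l}a_\alpha(x)D^\alpha,\qquad D=-i\partial,\quad a_\alpha\in L^\infty(\Omega;\mathbb C^N).$$
Here $A=(A_1,\dots,A_N)\neq0$ consists of complex forms of degree $l$. Put
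$$Z=\{\xi\in\mathbb R^n\setminus\{0\}:A(\xi)=0\}.$$
The system is *elliptic* if $Z=\emptyset$. It is *weakly coercive on $\Omega$* if
$$\sum_{|\alpha|<l}\|D^\alpha f\|_\infty\le C(\|Pf\|_\infty+\|f\|_\infty),\qquad f\in C_c^\infty(\Omega).\tag{1}$$
Unless $\Omega$ is specified, it is $\mathbb R^n$.

### Previous results

Elliptic systems are weakly coercive [LM, Theorem 3.6]. To my knowledge, the best results in the converse direction are the following. See also the survey [LM3].

- **(A)** For $N=1$, $n\ge3$ and constant coefficients, weak coercivity implies ellipticity (de Leeuw and Mirkil [dLM]). For $n=2$ this fails by an example of Malgrange, and [LM, Theorem 5.1] lists all weakly coercive operators.
- **(B)** The implication holds for systems with constant coefficients if $n\ge2N+1$ and $A_1,\dots,A_N$ are linearly independent on *every two-dimensional subspace* [LM, Theorem 4.9].
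- **(C)** A weakly coercive system with constant coefficients and $n\ge2N+1$ has even order, provided $Z$ consists of *finitely many lines* [LM, Theorem 4.3]. This holds in every $L^p$ norm. It is conjectured in [LM, Remark 4.4(i)] that the proviso is unnecessary.
- **(D)** Statement (A) holds on $\mathbb R^n$ with bounded lower-order coefficients if those of order $l-1$ are $C^1$ ([LM, Theorem 4.11], [LM2]).

### New results

We strengthen (B), (C) and (D). For a real subspace $V\subset\mathbb R^n$ put
$$W(V)=\operatorname{span}_{\mathbb C}A(V)\subset\mathbb C^N,\qquad d(V)=N-\dim_{\mathbb C}W(V).$$
Thus $d(V)$ is the number of independent linear relations among the restrictions $A_j|_V$.

Let $A'(\omega):\mathbb R^n\to\mathbb C^N$ be the derivative of $A$. For $\omega\in Z$ define
$$V^0=\mathbb R\omega,\qquad V^{j+1}=\{\eta\in\mathbb R^n:A'(\omega)\eta\in W(V^j)\}.\tag{2}$$
These subspaces increase, so they stabilize at a subspace $V_\omega$. The sets $Z_V=\{\omega\in Z:V_\omega=V\}$ form a finite partition of $Z$ into semialgebraic cones (Lemma 7).

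In statements 1–5 the coefficients are constant, and $P^{l-1}$ is the homogeneous part of degree $l-1$ of the symbol.

**Theorem 1.** *Let $P$ be weakly coercive, $\omega\in Z$ and $V=V_\omega$.*

*(a) We have*
$$P^{l-1}(\omega)\notin A'(\omega)\mathbb R^n+W(V_\omega),\tag{3}$$
*and $\operatorname{codim}V\le2d(V)-1$.*

*(b) If $l\ge3$, then $\dim Z_V+\operatorname{codim}V\le2d(V)$.*

*(c) If $n\ge3N$, or if $l\ge3$ and $n\ge2N+1$, then $d(V)<N$.*

**Theorem 2 (de Leeuw–Mirkil theorem for systems).** *Let $n\ge2N+1$. Suppose that, for $k=1,\dots,N$,*
$$d(V)<k\quad\text{for every subspace $V$ of codimension }2k-1.\tag{H}$$
*Then $P$ is weakly coercive if and only if it is elliptic. If $l\ge3$ or $n\ge3N$, the case $k=N$ of (H) may be omitted.*

For $N=1$ no hypothesis on $A$ remains, and we recover (A). The hypothesis of (B) says that $d(V)=0$ whenever $\dim V\ge2$, so it implies (H). That hypothesis can never hold if $N>l+1$, whereas (H) holds for generic $A$ for all $N$, $l$ and $n\ge2N+1$. The codimension $2k-1$ cannot be replaced by $2k-2$. The last two claims are proved in Section 8.

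**Theorem 3 (parity conjecture).** *If $P$ is weakly coercive and $n\ge2N+1$, then $l$ is even.*

The conjecture was posed for all $p\in[1,\infty]$. It is false for $1<p<\infty$, because the operator $P=(D_1+i)(1-\Delta)^k$ satisfies
$$\|f\|_{W^{2k,p}}\lesssim\|(1-\Delta)^kf\|_p\le\|Pf\|_p.$$
The case $p=1$ is not settled here.

**Theorem 4 (converse).** *Suppose that $Z\cap V_\omega\subset\mathbb R\omega$ for all $\omega\in Z$. Then $P$ is weakly coercive if and only if (3) holds for all $\omega\in Z$. In that case (1) holds in every $L^p$ norm, $1\le p\le\infty$.*

**Corollary 5 (classification of pairs).** *Let $N=2$, $n\ge5$ and $(n,l)\ne(5,2)$. A non-elliptic $P$ is weakly coercive if and only if $Z$ consists of finitely many lines, with directions $\omega_1,\dots,\omega_r$, and the following holds after an invertible linear recombination of $P_1,P_2$. For all $i$ we have $P_1^{l-1}(\omega_i)\notin A_1'(\omega_i)\mathbb R^n$, and either*

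1. *$A_1=0$ and $r=1$; or*
2. *$A_1'(\omega_i)\ne0$ for all $i$, and $A_1$ vanishes on $r$ distinct real linear hyperplanes $V_i\ni\omega_i$.*

**Theorem 6 (variable coefficients).** *In each of the following cases, $P$ is weakly coercive on $\Omega$ if and only if it is elliptic.*

*(a) $\Omega$ is arbitrary, $n\ge2N+2$, the coefficients of order $l-1$ are continuous at one common point, and $d(V)<k$ for every $V$ of codimension $2k$, $k=1,\dots,N$. If $n>3N$, the case $k=N$ may be omitted.*

*(b) $N=1$, $\Omega=\mathbb R^3$, and the coefficients of order $l-1$ are continuous.*

In particular, for $n\ge4$ statement (D) holds on every open set, and continuity at a single point replaces $C^1$ regularity. Section 8 shows that this continuity cannot be dropped, and that (D) fails on bounded sets when $n=3$.

The use of the Hahn–Banach theorem and of mean values of Fourier–Stieltjes transforms comes from [dLM] and [LM]. The main new ingredients are the iteration (2), which reduces (1) to a first-order system, and a dimension bound for such systems. Standard facts about semialgebraic sets, including Łojasiewicz's inequality, can be found in [BCR].

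## 2. The subspaces $V_\omega$

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $\rho(\xi)=(\xi^\alpha)_{|\alpha|=l-1}$, regarded as a vector in a complex space $\mathcal H$. Define linear maps $B(x),L(\eta):\mathcal H\to\mathbb C^N$ by
$$B(x)\rho(\xi)=\sum_{|\alpha|=l-1}a_\alpha(x)\xi^\alpha,\qquad L(\eta)\rho(\xi)=A'(\xi)\eta.$$
Note that $L(\eta)$ is linear in $\eta$. Put $X_V=\operatorname{span}_{\mathbb C}\rho(Z_V)$. The dimension of a complex space always means its complex dimension.

Let $\pi_V$ be the orthogonal projection of $\mathbb C^N$ onto $W(V)^\perp$. Since $\pi_VA$ vanishes on $V$, we have $V\subset\ker\pi_VA'(\omega)$ for $\omega\in V$. This is why the sequence (2) increases. Call a subspace $V\ni\omega$ *$\omega$-closed* if $V=\ker\pi_VA'(\omega)$. For such $V$,
$$\operatorname{codim}V\le2d(V).\tag{4}$$

**Lemma 7.** *Let $\omega\in Z$ and $V=V_\omega$.*

1. *$V$ is the smallest $\omega$-closed subspace.*
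2. *Only finitely many subspaces $V_\omega$ occur. Each $Z_V$ is semialgebraic and invariant under nonzero real scalars.*
3. *If $d(V)=N$, then $\dim Z_V=\dim V$.*
4. *If $m=\dim Z_V$, then $\dim X_V\ge\binom{m+l-2}{l-1}\ge m$.*

*Proof.* (1) The limit of (2) is $\omega$-closed. By induction, every $\omega$-closed subspace contains each $V^j$.

(2) Let $\omega'\in Z$ be close to $\omega$. Write $\omega'=v+y$ with $v\in V$ and $y\in V^\perp$. Then
$$0=\pi_VA(\omega')=\Big(\int_0^1\pi_VA'(v+ty)\,dt\Big)y.$$
The operator in parentheses is close to $\pi_VA'(\omega)$, so it is injective on $V^\perp$. Hence $\omega'\in V$. Likewise $\pi_VA'(\omega')$ is injective on $V^\perp$. Thus $V$ is $\omega'$-closed, and $V_{\omega'}\subset V_\omega$.

It follows that $V_\omega$ is locally constant on each set $\{\omega\in Z:\dim V_\omega=k\}$. The iteration (2) stops within $n$ steps, so $\omega\mapsto V_\omega$ is semialgebraic by the Tarski–Seidenberg theorem. These sets therefore have finitely many components. Invariance under scalars follows from homogeneity.

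(3) Here $A|_V=0$, and $\ker A'(\omega')=V$ for all $\omega'\in V$ near $\omega$. All these points belong to $Z_V$.

(4) Some linear map $\mathbb R^n\to\mathbb R^m$ sends $Z_V$ onto a set with nonempty interior. The monomials of degree $l-1$ in its $m$ components are linearly independent on $Z_V$. ∎

## 3. Reduction to a first-order system

Let $\mathcal M$ denote the class of transforms $M(\xi)=\int e^{ix\cdot\xi}d\mu(x)$ of finite, possibly matrix-valued, measures on a Euclidean space. Its norm is the total variation of $\mu$. For a subspace $V$ put
$$M_V(\xi)=\int_{V^\perp}e^{ix\cdot\xi}d\mu(x).$$
This function is invariant under translations by $V$, and $(M_V)_{V'}=M_{V'}$ if $V\subset V'$. The Riemann–Lebesgue lemma and dominated convergence give
$$\lim_{R\to\infty}\int_VM(\eta+Rv)\varphi(v)\,dv=M_V(\eta)\int_V\varphi(v)\,dv,\qquad\varphi\in C_c(V).\tag{5}$$

Given $M,G\in\mathcal M$ and a linear matrix function $L$, call a vector $c$ *$V$-good* if
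$$M_V(\eta)L(\eta)c=G_V(\eta)c\quad\text{for all }\eta.$$

**Lemma 8.**

1. *Let $a$ be a continuous vector function on $V$. If $M(\eta+Rv)a(v)\to0$ as $R\to\infty$, for all $\eta$ and all $v\in V$, then $M_V(\eta)a(v)=0$ for all such $\eta,v$.*
2. *Suppose that $c$ is $V$-good, $V\subset V'$, and $M_V(\eta)L(v)c=0$ for all $\eta$ and all $v\in V'$. Then $c$ is $V'$-good.*

*Proof.* For (1), apply (5) to $a\varphi$ with $\varphi$ arbitrary. For (2), the hypotheses give
$$M_V(\eta+Rv)L(\eta)c=G_V(\eta+Rv)c,\qquad v\in V'.$$
Now apply (5) on $V'$. ∎

**Proposition 9.** *Let $B$ be continuous on $\Omega$, and suppose that*
$$\|\rho(D)f\|_\infty\le C\Big(\|A(D)f+B\rho(D)f\|_\infty+\sum_{|\alpha|\le l-2}\|D^\alpha f\|_\infty\Big),\quad f\in C_c^\infty(\Omega).\tag{6}$$
*Let $Z_V\ne\emptyset$ and $x_0\in\Omega$. There is a matrix-valued measure $\lambda$ on $\Omega\cap(x_0+V^\perp)$, with total variation bounded independently of $x_0$, such that*
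$$u(x_0)=\int d\lambda\;\pi_V\big(B+L(D)\big)u,\qquad u\in C_c^\infty(\Omega;X_V).\tag{7}$$

Note that (1) implies (6).

*Proof.* Translate so that $x_0=0$. By the Hahn–Banach and Riesz theorems there are finite measures $\mu,\nu_\alpha$ on $\Omega$, with norms controlled by $C$, such that
$$\rho(D)f(0)=\int d\mu\,\big(A(D)f+B\rho(D)f\big)+\sum_{|\alpha|\le l-2}\int D^\alpha f\,d\nu_\alpha .$$
Take $f=\chi e^{ix\cdot\xi}$ with $\chi\in C_c^\infty(\Omega)$ fixed. Leibniz's formula gives
$$M(\xi)A(\xi)=G(\xi)\rho(\xi)+O(\langle\xi\rangle^{l-2}),\tag{8}$$
where $M,G\in\mathcal M$ are defined by
$$M(\xi)=\int e^{ix\cdot\xi}\chi\,d\mu,\qquad G(\xi)c=\chi(0)c-\int e^{ix\cdot\xi}\,d\mu\,\big(B+L(D)\big)(\chi c).$$

Put $\xi=\eta+Rv$ in (8) and divide by $R^l$. We get $M(\eta+Rv)A(v)\to0$. By Lemma 8(1),
$$M_U(\eta)W(U)=0\quad\text{for every subspace $U$ and every }\eta.\tag{9}$$

Now let $\omega\in Z_V$ and $c=\rho(\omega)$. Put $\xi=\eta+Rt\omega$ with $1\le t\le2$, and divide (8) by $(Rt)^{l-1}$. Since $A(\omega)=0$,
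$$M(\eta+Rt\omega)L(\eta)c-G(\eta+Rt\omega)c\to0.$$
By (5), $c$ is $V^0$-good. By (2), $L(V^{j+1})c\subset W(V^j)$. Hence (9) and Lemma 8(2) show inductively that $c$ is $V^j$-good for every $j$.

So $c$ is $V$-good. Taking $\eta=0$ gives $G_V(0)c=0$, that is,
$$\chi(0)c=\int_{V^\perp}d\mu\,\big(B+L(D)\big)(\chi c).$$
The measure $\lambda=\mu|_{V^\perp}$ depends neither on $\chi$ nor on $\omega\in Z_V$. It annihilates $W(V)$, by (9) and uniqueness of Fourier transforms. Thus (7) follows by linearity. ∎

## 4. A dimension bound for first-order systems

The next lemma is Stiefel's classical argument for nonsingular bilinear maps, with Pontryagin classes in place of Stiefel–Whitney classes. See [MS, §§4, 15].

**Lemma 10.** *Let $k,r\ge1$. Let $T:\mathbb R^k\times\mathbb C^r\to\mathbb C^q$ be real linear in the first variable and complex linear in the second. Suppose that $T(e,c)\ne0$ whenever $e\ne0$ and $c\ne0$. Then $r\le2q-k+2$.*

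*Proof.* Let $\gamma$ be the tautological line bundle over $\mathbb{CP}^{r-1}$. The map $T$ gives $k$ sections of $(\gamma^*)^{\oplus q}$ which are everywhere independent over $\mathbb R$. A complementary real bundle has rank $2q-k$ and total Pontryagin class $(1+x^2)^q$ in $\mathbb Z[x]/(x^r)$.

Put $j=\lfloor(2q-k)/2\rfloor+1$. Then $2j$ exceeds the rank, so the $j$th Pontryagin class $\binom qjx^{2j}$ vanishes. Since $j\le q$, this forces $r\le2j\le2q-k+2$. ∎

**Proposition 11.** *Let $E$ be a real space and $X,F$ complex spaces, all of finite dimension. Let $b\in\operatorname{Hom}(X,F)$, and let $L:E\to\operatorname{Hom}(X,F)$ be real linear. Assume that*

- *$K(y)(b+L(y))=I_X$ on $E$ for some $K\in\mathcal M$;*
- *the map $y\mapsto L(y)c_0$ is injective for some nonzero $c_0\in X$.*

*Then $s:=2\dim F-\dim E$ satisfies $s\ge1$, and $\dim X\le s(s+3)/2$.*

*Proof.* The map $(t,y)\mapsto(tb+L(y))c_0$ is injective on $\mathbb R\oplus E$, so $s\ge1$. We prove the bound by induction on $s$.

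*Step 1: tight subspaces.* For a subspace $U\subset E$ put
$$F_U=\operatorname{span}_{\mathbb C}L(U)X,\qquad\sigma(U)=2\dim F_U-\dim U.$$
The hypothesis on $c_0$ gives $\sigma(U)\ge0$. Call $U$ *tight* if $\sigma(U)=0$. Since $F_{U+U'}=F_U+F_{U'}$ and $F_{U\cap U'}\subset F_U\cap F_{U'}$, we have
$$\sigma(U+U')+\sigma(U\cap U')\le\sigma(U)+\sigma(U').$$
So a sum of tight subspaces is tight, and there is a largest tight subspace $U_*$.

*Step 2: quotient systems.* For $c\in X\setminus\{0\}$ let $U_c$ be the limit of the increasing sequence
$$U^0=0,\qquad U^{j+1}=\{y:L(y)c\in F_{U^j}\}.$$
It is the smallest $U$ for which $y\mapsto L(y)c$ induces an injection $E/U\to F/F_U$. Injectivity is an open condition, so $U_{c'}\subset U_c$ for $c'$ near $c$. As in Lemma 7(2), only finitely many subspaces $U_c$ occur.

Evaluate the identity for $K$ at $y+Ru$ and divide by $R$. This gives $K(y+Ru)L(u)\to0$. By Lemma 8(1), $K_U(y)F_U=0$ for every $U$.

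With $M=K$ and $G=I-Kb$, every $c$ is $\{0\}$-good. Repeated use of Lemma 8(2) gives
$$K_U(y)(b+L(y))c=c\qquad\text{when }U=U_c.\tag{10}$$

For each $U$ that occurs, let $X^U$ be the complex span of $\{c:U_c=U\}$. Identity (10) holds on $X^U$ by linearity. Compose $K_U$ with a projection onto $X^U$. Then the system induced on $(E/U,\,X^U,\,F/F_U)$ satisfies both hypotheses of the proposition, with $s-\sigma(U)$ in place of $s$. Any $c$ with $U_c=U$ serves as $c_0$.

If $U$ is not tight, it follows that $s\ge2$ and, by induction,
$$\dim X^U\le h:=(s-1)(s+2)/2.$$

*Step 3: a nonsingular bilinear map.* We may assume $\dim X>h$. Choose a subspace $X'\subset X$ of codimension $h$ which meets each of the finitely many $X^U$ with non-tight $U$ only at $0$.

Let $c\in X'\setminus\{0\}$. Then $U=U_c$ is tight, so $U\subset U_*$. By (10) and the definition of $U_c$, the map
$$\mathbb R\oplus E/U\to F/F_U,\qquad(t,y)\mapsto(tb+L(y))c,$$
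is injective. It sends $U_*/U$ into $F_{U_*}/F_U$. These two spaces have the same real dimension, so the first is mapped onto the second. Therefore the induced map $\mathbb R\oplus E/U_*\to F/F_{U_*}$ is injective.

Lemma 10 now applies to
$$(\mathbb R\oplus E/U_*)\times X'\to F/F_{U_*},$$
with $2q-k=s-1$. It gives $\dim X'\le s+1$. Hence $\dim X\le h+s+1=s(s+3)/2$. ∎

## 5. Proofs of Theorems 1–3

**Proof of Theorem 1.** Apply (7) with $x_0=0$ and $u=\chi(x/R)e^{ix\cdot y}c$, where $\chi\in C_c^\infty$ and $\chi(0)=1$. Letting $R\to\infty$, we obtain $K\in\mathcal M$ such that
$$K(y)\,\pi_V(B+L(y))c=c,\qquad y\in\mathbb R^n,\ c\in X_V.\tag{11}$$
In particular,
$$\dim X_V\le d(V).\tag{12}$$

(a) Taking $c=\rho(\omega)\ne0$ in (11) gives (3). So the range of $\pi_VA'(\omega)$ is a proper real subspace of $W(V)^\perp$. Its dimension is $\operatorname{codim}V$, which is therefore at most $2d(V)-1$.

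(b) Compose $K$ with a projection onto $X_V$. Apply Proposition 11 to (11) with
$$E=V^\perp,\qquad X=X_V,\qquad F=W(V)^\perp,\qquad c_0=\rho(\omega).$$
Here $s=2d(V)-\operatorname{codim}V$. Put $m=\dim Z_V$. For $l\ge3$, Lemma 7(4) gives
$$\frac{m(m+1)}2\le\dim X_V\le\frac{s(s+3)}2<\frac{(s+1)(s+2)}2.$$
Hence $m\le s$.

(c) Suppose $d(V)=N$. Then $\dim Z_V=\dim V$ by Lemma 7(3). If $l\ge3$, part (b) gives $n\le2N$. For any $l$, Lemma 7(4) and (12) give $\dim V\le N$, so $n\le3N-1$ by (a). ∎

**Proof of Theorem 2.** Suppose that $P$ is weakly coercive and $\omega\in Z$. Put $k=d(V_\omega)$. By Theorem 1(a), $k\ge1$ and $V_\omega$ contains a subspace $V$ of codimension $2k-1$ in $\mathbb R^n$. Then $d(V)\ge k$, contrary to (H). If $l\ge3$ or $n\ge3N$, Theorem 1(c) shows that $k<N$. ∎

**Proof of Theorem 3.** Suppose that $l$ is odd, so $l\ge3$. We use the Borsuk–Ulam theorem in the following form: an odd continuous map $\mathbb R^a\setminus\{0\}\to\mathbb R^b\setminus\{0\}$ exists only if $a\le b$. Since $n>2N$, it shows that $Z\ne\emptyset$.

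Let $m=\dim Z$. By Lemma 7(2) there is $V$ with $\dim Z_V=m$. The semialgebraic cone $Z\cap V$ has dimension $m$, so a generic subspace $V'\subset V$ of dimension $\dim V-m$ misses it. Thus $A$ is an odd map from $V'\setminus\{0\}$ to $W(V)\setminus\{0\}$, and
$$\dim V-m\le2N-2d(V).$$
Theorem 1(b) gives $m+\operatorname{codim}V\le2d(V)$. Adding the two inequalities yields $n\le2N$, a contradiction. ∎

## 6. The converse

**Proof of Theorem 4.** Necessity is Theorem 1(a). For sufficiency we construct $M,M'\in\mathcal M$ with
$$\rho=MP+M'.$$
This bounds $\|\rho(D)f\|_p$ for every $p$. The lower derivatives are then bounded by the Landau–Kolmogorov inequality.

We use the following standard fact, which follows by rescaling a box to the unit cube.

> $(*)$ If $g$ is smooth, is supported in a box with sides $r_1,\dots,r_n$, and satisfies $|\partial^\alpha g|\le w\prod r_j^{-\alpha_j}$ for $|\alpha|\le n+1$, then $\|g\|_{\mathcal M}\le C_nw$.

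Throughout, $\chi$ is a smooth radial cutoff which equals $1$ on the unit ball and is supported in the ball of radius $2$.

*The main term.* By the hypothesis and Lemma 7(2), $Z$ consists of finitely many lines, with unit directions $\omega_1,\dots,\omega_r$. Write $V_i=V_{\omega_i}$ and $\pi_i=\pi_{V_i}$. For $\xi\in\mathbb R^n$ with component $y$ in $V_i^\perp$, put
$$t_i(y)=\pi_i\big(P^{l-1}(\omega_i)+A'(\omega_i)y\big),\qquad K_i(\xi)=\rho(\omega_i)\frac{t_i(y)^*}{|t_i(y)|^2}.$$
Since $V_i$ is $\omega_i$-closed and (3) holds, $|t_i(y)|\gtrsim\langle y\rangle$. Hence $|\partial_y^\beta K_i|\lesssim\langle y\rangle^{-1-|\beta|}$. A dyadic decomposition in $y$ and $(*)$ give
$$K_i\in\mathcal M,\qquad\|\chi(y/R)\,y_\nu K_i\|_{\mathcal M}\lesssim\log R\quad(R\ge2).$$

Put $S=\rho-\sum_iK_iP$. We have $K_i=K_i\pi_i$. Also $\pi_iP=q_0+\sum_\nu y_\nu q_\nu$ with polynomials $q_0,q_\nu$ of degree at most $l-1$, because $\pi_iA$ vanishes on $V_i$. Therefore
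$$\|\chi(\xi/2R)S\|_{\mathcal M}\lesssim R^{l-1}\log R.\tag{13}$$

*Decomposition of the remainder.* Take a smooth partition of unity $1=\psi_0(\xi)+\sum_R\psi(\xi/R)$. Here $R$ runs over all sufficiently large powers of two, $\psi_0$ has compact support, and $\psi$ is supported in $\frac12\le|\xi|\le2$.

Set $\theta=R^{-\gamma}$, with $\gamma\in(0,1)$ to be chosen. Put
$$\varphi_i(\xi)=\psi(\xi/R)\,\chi\Big(\frac{\xi-(\xi\cdot\omega_i)\omega_i}{\theta R}\Big)\quad(1\le i\le r),\qquad\varphi_0=\psi(\xi/R)-\sum_{i=1}^r\varphi_i.$$
For large $R$ the supports of $\varphi_1,\dots,\varphi_r$ are disjoint. Since $\psi_0S\in\mathcal M$, it suffices to write $\varphi_iS=m_iP$ for $0\le i\le r$, with $\|m_i\|_{\mathcal M}$ summable over $R$.

*Away from $Z$.* On $\operatorname{supp}\varphi_0$ the distance to $Z$ is at least $\theta R$. Łojasiewicz's inequality gives $|A|\gtrsim\theta^\kappa R^l$ there, with $\kappa$ depending only on $A$. If $\gamma\kappa<1$, the same bound holds for $|P|$ when $R$ is large.

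By $(*)$, the function $\varphi_0P^*/|P|^2$ has norm $\lesssim R^{-l}\theta^{-\kappa'}$, where $\kappa'$ depends only on $\kappa$ and $n$. By (13), the function $m_0=\varphi_0SP^*/|P|^2$ has norm $\lesssim R^{\gamma\kappa'-1}\log R$. Fix $\gamma$ so small that $\gamma\kappa<1$ and $\gamma\kappa'<1$. These norms are then summable.

*Near $\mathbb R\omega_i$.* Write $\xi=\tau\omega_i+z+y$ with $z\in V_i\cap\omega_i^\perp$ and $y\in V_i^\perp$. On $\operatorname{supp}\varphi_i$ we have $|\tau|\asymp R$ and $|z|+\langle y\rangle\lesssim\theta R$. Write $g=\mathcal O(w)$ if on this set, uniformly in $R$,
$$|\partial_\tau^a\partial_z^\alpha\partial_y^\beta g|\le C_{a\alpha\beta}\,w\,R^{-a}(\theta R)^{-|\alpha|}\langle y\rangle^{-|\beta|}\quad\text{for all }a,\alpha,\beta.$$
Then $\varphi_i=\mathcal O(1)$. We have $A(\omega_i)=0$, and every monomial of $\pi_iA$ contains a component of $y$. Consequently
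$$\rho=\tau^{l-1}\rho(\omega_i)+\mathcal O(\theta R^{l-1}),\qquad P=\mathcal O(\theta R^l),$$
$$\pi_iP=\tau^{l-1}t_i(y)+\mathcal O(\theta R^{l-1}\langle y\rangle).$$
Thus $\rho-K_iP=\mathcal O(\theta R^{l-1})$, and $|\pi_iP|\gtrsim R^{l-1}\langle y\rangle$ for large $R$.

For $j\ne i$ we have $\omega_i\notin V_j$, so $K_j=\mathcal O(R^{-1})$. Altogether $S=\mathcal O(\theta R^{l-1})$. Hence
$$m_i:=\varphi_iS\frac{(\pi_iP)^*}{|\pi_iP|^2}=\mathcal O(\theta\langle y\rangle^{-1}),\qquad m_iP=\varphi_iS.$$
By $(*)$, the dyadic piece of $m_i$ on which $\langle y\rangle\asymp2^j$ has norm $\lesssim\theta2^{-j}$. So $\|m_i\|_{\mathcal M}\lesssim R^{-\gamma}$, which is summable. ∎

**Proof of Corollary 5.** Let $P$ be weakly coercive. By Theorem 1(a) and (c), every $V_\omega$ has $d(V_\omega)=1$ and codimension at most one. By (12), each nonempty $Z_V$ is a single line. So $Z$ consists of finitely many lines, and the subspaces $V_i=V_{\omega_i}$ are distinct.

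If $A_1,A_2$ are linearly dependent, arrange that $A_1=0$. Then $W(V_i)=0\oplus\mathbb C$. Closedness forces $V_i=\mathbb R^n$, so $r=1$.

Otherwise each $V_i$ is a hyperplane on which $A_1,A_2$ satisfy one linear relation. The relation is the same for all $i$. If not, $A$ would vanish on some $V_i\cap V_j$, which has dimension at least three. Arrange that the relation is $A_1=0$. Again $W(V_i)=0\oplus\mathbb C$, and closedness gives $A_1'(\omega_i)\ne0$.

In both cases (3) is the stated condition on $P_1^{l-1}$.

Conversely, assume the stated conditions, and put $V_1=\mathbb R^n$ in case 1. Then $W(V_i)=0\oplus\mathbb C$ and $V_i$ is $\omega_i$-closed. So $V_{\omega_i}\subset V_i$, and (3) holds. For $j\ne i$ we have $\omega_j\notin V_i$, since otherwise $A_1'(\omega_j)$ would vanish on $V_i+V_j=\mathbb R^n$. Theorem 4 applies. ∎

## 7. Variable coefficients

**Lemma 12.** *Let $b$ be bounded and continuous on $\mathbb C$. There is no constant $C$ such that $\|g\|_\infty\le C\|(\bar\partial+b)g\|_\infty$ for all $g\in C_c^\infty(\mathbb C)$.*

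*Proof.* Suppose there is. By mollification the estimate extends to compactly supported continuous $g$ with $\bar\partial g$ continuous.

For $r\ge4$ let
$$\phi(z)=\frac1\pi\int_{|\zeta|<r}\frac{b(\zeta)}{z-\zeta}\,dm(\zeta),$$
where $dm$ is area measure. This function is continuous and satisfies $\bar\partial\phi=b$ in the disc $|z|<r$. It is holomorphic outside the closed disc and vanishes at infinity. Estimating the kernel directly gives
$$|\phi(z)-\phi(z')|\le C_1\log r\qquad(|z|\le r,\ |z-z'|\le3),$$
with $C_1$ depending only on $\|b\|_\infty$.

In the disc put $\Phi(z)=\phi(z)-\overline{\phi(r^2/\bar z)}$. The second term is holomorphic and vanishes at $0$. Thus $\bar\partial\Phi=b$ and $\Phi(0)=\phi(0)$. Moreover, $|\operatorname{Re}\Phi|\le C_1\log r$ for $r-1\le|z|<r$.

Take $\chi\in C_c^\infty(\{|z|<r\})$ with $\chi=1$ for $|z|\le r-1$ and $|\nabla\chi|\le2$. Put $\varepsilon=1/C$ and $g=\chi e^{-\Phi-\varepsilon\langle z\rangle}$. Then
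$$|(\bar\partial+b)g|\le\tfrac\varepsilon2|g|+r^{C_1}e^{-\varepsilon(r-1)}.$$
After absorbing the first term, the assumed estimate gives
$$e^{-\operatorname{Re}\phi(0)-\varepsilon}=|g(0)|\le2Cr^{C_1}e^{-\varepsilon(r-1)}.$$
So $\operatorname{Re}\phi(0)\ge1$ for some $r$ depending only on $C$ and $\|b\|_\infty$.

The same argument applies to every translate of $b$. Hence $\operatorname{Re}(k*b)\ge1$ everywhere, where $k(z)=\mathbf 1_{|z|<r}/(\pi z)$. But $k$ is integrable, has compact support and has integral zero. So the mean of $k*b$ over the disc of radius $R$ is $O(1/R)$, a contradiction. ∎

**Proof of Theorem 6.** Suppose that $P$ is weakly coercive on $\Omega$ and $\omega\in Z$. Put $V=V_\omega$.

Translate so that $B$ is continuous at $0\in\Omega$. On a small ball about $0$ we can absorb the term $(B(x)-B(0))\rho(D)f$. So (6), and hence (7), holds on that ball with the constant matrix $B(0)$.

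Suppose that $\dim X_V>d(V)$. Then the polynomial matrix
$$\pi_V(B(0)+L(\eta)):X_V\to W(V)^\perp$$
has more columns than rows, so it annihilates a nonzero $X_V$-valued polynomial $q(\eta)$. Choose a test function $\chi$ on the ball with $q(D)\chi(0)\ne0$. Then $u=q(D)\chi$ contradicts (7).

Thus $1\le\dim X_V\le d(V)$. By Lemma 7(3) and (4) of that lemma,
$$d(V)=N\quad\Longrightarrow\quad\dim V\le N.\tag{14}$$

(a) Put $k=d(V)\ge1$. By inequality (4), $V$ contains a subspace of codimension $2k$ in $\mathbb R^n$, and this subspace violates the hypothesis. If $k=N$, then (4) and (14) give $n\le3N$.

(b) Here $d(V)=1$, so $W(V)=0$ and $V=\mathbb R\omega$ by (14). The map $A'(\omega)$ vanishes on $V$ and is a real isomorphism of the plane $V^\perp$ onto $\mathbb C$. So the first-order operator with symbol $A'(\omega)\eta$ is tangent to $V^\perp$, and it equals $\bar\partial$ in suitable linear coordinates on that plane.

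Apply Proposition 9 on $\mathbb R^3$, with the original $B(x)$, with $u=g\rho(\omega)$, and with all $x_0\in V^\perp$. Every test function on the plane extends to a test function on $\mathbb R^3$. We obtain the estimate excluded by Lemma 12, with $b=B(\cdot)\rho(\omega)$. ∎

*Remark.* This proof does not use (D). The proof of (D) in [LM] relies on [LM, Proposition 4.1(i)], which asserts that the frozen symbols have compact zero sets. That assertion can fail for variable coefficients. Take a smooth $a\ge0$ with $a(0)=0$ and $a=1$ outside a compact set. Then $(D_1+ia(x_1))(D_2+i)$ is weakly coercive on $\mathbb R^2$, because its factors commute and are bounded below. At $x_1=0$ its symbol vanishes on a line.

## 8. Sharpness and genericity

**Equality in Theorem 1.** Let $l$ be even, $1\le k<N$ and $n\ge2N+1$. Write
$$\xi=(\tau,z,y)\in\mathbb R\times\mathbb R^{n-2k}\times\mathbb R^{2k-1}.$$
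Consider the symbols
$$P_j=\tau^{l-1}(y_{2j-1}+iy_{2j})\quad(j<k),\qquad P_k=\tau^{l-1}(y_{2k-1}+i),$$
$$P_{k+1}=(|z|^2+|y|^2)^{l/2},\qquad P_{k+1+j}=z_j^l\quad(1\le j<N-k).$$
The only characteristic line is the $\tau$-axis. For it, $V_\omega=\{y=0\}$ and $W(V_\omega)=0\oplus\mathbb C^{N-k}$, and (3) holds. By Theorem 4 the system is weakly coercive.

Since $d(V_\omega)=k$ and $\operatorname{codim}V_\omega=2k-1$, the inequalities in Theorem 1(a) and (b) are equalities. For $N=2$ this non-elliptic system satisfies (H) with $2k-2$ in place of $2k-1$. So that version of Theorem 2 is false in every dimension $n\ge5$.

**Condition (H) is generic.** Fix $k$ and a subspace $V$ of codimension $2k-1$. Then $m=\dim V\ge2(N-k)+2$. The restriction $A|_V$ is given by an $N\times J$ complex matrix, where $J\ge m(m+1)/2$. This matrix has rank at most $N-k$ on a set of real codimension $2k(J-N+k)\ge2km$. The Grassmannian of such subspaces $V$ has the smaller dimension $(2k-1)m$. Hence (H) fails only on a semialgebraic set of positive codimension.

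**Statement (D) fails on bounded sets in $\mathbb R^3$.** The operator $Q=(\partial_1+i\partial_2)(\partial_3-i\partial_2)$ is not elliptic. A Fourier transform in $x_2$ gives the fundamental solution
$$\mathcal E(x)=-\frac1{2\pi}\,\frac{\mathbf 1_{x_1x_3<0}}{|x_1|+|x_3|+ix_2\operatorname{sgn}x_1}.$$
Its derivative $\partial_2\mathcal E=O(|x|^{-2})$ is locally integrable. So $\|\partial_2f\|_\infty\le C_\Omega\|Qf\|_\infty$ for $f\in C_c^\infty(\Omega)$ when $\Omega$ is bounded. The Cauchy–Pompeiu formula in planes gives the same bound for $(\partial_1+i\partial_2)f$ and $(\partial_3-i\partial_2)f$. Thus $Q$ is weakly coercive on every bounded $\Omega$.

**Continuity cannot be dropped from Theorem 6.** Partition $\Omega$ into measurable sets $E_0$ and $E_\alpha$, $|\alpha|=l-1$, each of which meets every ball in $\Omega$ in positive measure. For any scalar form $A$ put $P=A(D)+\sum_\alpha\mathbf 1_{E_\alpha}D^\alpha$. The continuous functions $A(D)f$ and $A(D)f+D^\alpha f$ are bounded everywhere by $\|Pf\|_\infty$. Hence $\|D^\alpha f\|_\infty\le2\|Pf\|_\infty$ for $|\alpha|=l-1$, and $P$ is weakly coercive on $\Omega$.
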